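# A short proof of spectral localization for the periodic focusing Zakharov–Shabat operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biondini, Oregero and Tovbis proved that the spectrum of the periodic focusing Zakharov–Shabat operator satisfies $|\operatorname{Im}z|\le\|q\|_\infty$ and $|\operatorname{Re}z\operatorname{Im}z|\le\frac\epsilon2\|q'\|_\infty$. It therefore localizes to a cross as $\epsilon\downarrow0$. We prove this in a few lines by differentiating the equation once, with the same hypotheses and constants. We also give short proofs of their Dirichlet bounds and of their theorem that the resolvent set has two components. Finally, we answer their question on Dirichlet eigenvalues of complex potentials: the second inequality can fail by an arbitrarily large factor, but localization to the cross still holds.

## 1. Statements and previous work

Let $\epsilon>0$, and let $q\in L^\infty(\mathbb R)$ be complex-valued and $L$-periodic. We consider locally absolutely continuous solutions $v=(v_1,v_2)^T$ of

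$$
\epsilon v'=Av,\qquad A=-iz\sigma_3+Q,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}. \tag{1}
$$

Throughout, $z=\xi+i\eta$ with $\xi,\eta$ real.

The *Lax spectrum* $\Sigma$ is the set of $z$ for which (1) has a nonzero solution bounded on $\mathbb R$. It is the union of the Floquet spectra. The *Dirichlet spectrum* $\Sigma_{\rm Dir}(x_0)$ is the set of $z$ for which some nonzero solution satisfies $v_1+v_2=0$ at both $x_0$ and $x_0+L$. The *cross* is

$$
\Sigma_\infty=\mathbb R\cup i\big[-\|q\|_\infty,\|q\|_\infty\big].
$$

The hypothesis $q'\in L^\infty$ means that $q$ is Lipschitz.

The main theorem of [1] is the following enclosure, together with its semiclassical consequence. We use the numbering of the arXiv version.

**Theorem A** ([1, Lemma 3.8, Theorem 4.2, Corollary 4.5]). *Every $z\in\Sigma$ satisfies*

$$
|\eta|\le\|q\|_\infty. \tag{2}
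$$

*If $q'\in L^\infty$, then every $z\in\Sigma$ also satisfies*

$$
|\xi\eta|\le\tfrac\epsilon2\|q'\|_\infty, \tag{3}
$$

*and hence $\operatorname{dist}(z,\Sigma_\infty)\le(\epsilon\|q'\|_\infty/2)^{1/2}$. In particular, for fixed Lipschitz $q$ and $\delta>0$, the set $\Sigma$ lies in the $\delta$-neighborhood of $\Sigma_\infty$ for all small $\epsilon$.*

We also prove the other results announced in the abstract of [1].

**Theorem B** ([1, Lemma 3.8, Theorem 5.4, Lemma 5.5]).

1. *Inequality (2) holds on $\Sigma_{\rm Dir}(x_0)$.*
2. *If $q'\in L^\infty$ and $q(x_0)$ is real, then (3) holds on $\Sigma_{\rm Dir}(x_0)$.*
3. *If $q'\in L^\infty$ and $q>0$, then $|\eta|\le\frac\epsilon2\|q'/q\|_\infty$ for all $z\in\Sigma\cup\Sigma_{\rm Dir}(x_0)$ with $\xi\ne0$.*

Part 2 includes the cases stated in [1]: real $q$ with any $x_0$, and odd or PT-symmetric $q$ with $x_0=0$.

**Theorem C** ([1, Theorem 3.10]). *For every periodic $q\in L^\infty$, the set $\mathbb C\setminus\Sigma$ has exactly two connected components.*

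### Previous proofs

Fujiié and Wittsten [2] studied the concentration of periodic eigenvalues on the cross for real-analytic potentials. Theorems A–C are due to Biondini, Oregero and Tovbis [1]. Oregero [4] extended Theorem A to systems with two independent potentials. The papers [1] and [4] contain the only proofs of (3) that I know.

The strip bound (2) is an easy energy estimate, and [4] remarks that it can be done in vector form. The work lies in (3). Both earlier proofs split the system into components, multiply by conjugated derivatives, and integrate by parts. They then substitute the system back and cancel the cross terms using identities from the proof of (2). For the Dirichlet problem, [1] repeats this calculation for each component, now with boundary terms.

The proof of Theorem C in [1] uses Neumann series, large-$z$ asymptotics of the discriminant, and a count of its zeros by Rouché's theorem.

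### What is new

- **Theorem A.** We read (3) as a bound on $\operatorname{Im}(z^2)$ and obtain it from one pointwise identity, (7) below. No splitting into components or back-substitution is needed, and the proof of (3) is independent of that of (2).
- **Theorem B.** The same identities apply. The Dirichlet case only requires evaluating two quadratic forms on $(1,-1)^T$.
- **Theorem C.** One application of the maximum principle replaces the asymptotic analysis and the zero count.
- **An open question.** The authors of [1] ask, after their Theorem 5.4, whether (3) holds on the Dirichlet spectrum for general complex $q$. Theorem D in Section 5 shows that it does not, and gives a corrected bound.

The tools are classical. Squaring a Dirac operator is standard [5]. For real $q$, the resulting Hill equations appear in [1, §5], where the bounds already proved are transferred to them. The weight $1/q$ in Theorem B(3) is taken from [1], which follows the method of Klaus and Shaw [3]. The barrier in Section 4 is the usual Phragmén–Lindelöf device. No result from these sources is assumed.

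## 2. Proof of Theorem A

We first recall the elementary Floquet fact on which all the proofs, old and new, rely. Define the monodromy matrix by $v(L)=M(z)v(0)$. Since $\operatorname{tr}A=0$, its eigenvalues are $\mu$ and $1/\mu$. If $|\mu|\ne1$, then $v(kL)=M^kv(0)$ is unbounded over $k\in\mathbb Z$ for every nonzero solution. If $|\mu|=1$, an eigenvector gives a bounded solution. Thus $z\in\Sigma$ exactly when there is a nonzero solution with

$$
v(x+L)=\mu v(x),\qquad|\mu|=1. \tag{4}
$$

For any solution of (1), define the real functions

$$
s=v^*\sigma_3v,\qquad j=\epsilon\operatorname{Im}(v^*v').
$$

Now let $z\in\Sigma$ and choose $v$ as in (4). Then $s$ and $j$ are $L$-periodic.

**The strip.** By (1),

$$
\epsilon s'=2\operatorname{Re}(v^*\sigma_3Av)=2\eta|v|^2+2\operatorname{Re}(v^*\sigma_3Qv). \tag{5}
$$

Integrate over a period. Since $|Qv|=|q||v|$, we get $|\eta|\int|v|^2\le\|q\|_\infty\int|v|^2$. This is (2).

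**The hyperbola.** Let $q$ be Lipschitz, so that $v'=Av/\epsilon$ is locally absolutely continuous. Since $A^2=-(z^2+|q|^2)I$, differentiating (1) gives

$$
\epsilon^2v''=-(z^2+|q|^2)v+\epsilon Q'v. \tag{6}
$$

Multiply by $v^*$ and take imaginary parts. Because $j'=\epsilon\operatorname{Im}(v^*v'')$, the result is

$$
\epsilon j'=-2\xi\eta\,|v|^2+\epsilon\operatorname{Im}(v^*Q'v). \tag{7}
$$

Integrate over a period. Since $|Q'v|=|q'||v|$, we get $2|\xi\eta|\int|v|^2\le\epsilon\|q'\|_\infty\int|v|^2$. This is (3).

**The cross.** By (2), both $\xi$ and $i\eta$ belong to $\Sigma_\infty$. Hence

$$
\operatorname{dist}(z,\Sigma_\infty)\le\min(|\xi|,|\eta|)\le|\xi\eta|^{1/2}\le(\epsilon\|q'\|_\infty/2)^{1/2}.\qquad\blacksquare
$$

*Remark.* The argument is equally short in the setting of [4], where $-\bar q$ is replaced by an independent periodic Lipschitz function $p$. There $A^2=(pq-z^2)I$ and $\operatorname{Im}(v^*Q'v)=\operatorname{Im}\big((q'-\bar p')\bar v_1v_2\big)$. The same integration gives

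$$
|\xi\eta|\le\tfrac12\|\operatorname{Im}(pq)\|_\infty+\tfrac\epsilon4\|q'-\bar p'\|_\infty .
$$

## 3. Proof of Theorem B

Identities (5)–(7) do not depend on boundary conditions. Moreover, by (1),

$$
j=-\xi s+\operatorname{Im}(v^*Qv). \tag{8}
$$

A Dirichlet eigenfunction is a multiple of $(1,-1)^T$ at each endpoint. Therefore

$$
s=0\quad\text{and}\quad j=-\big(\operatorname{Im}q(x_0)\big)|v|^2\qquad\text{at }x_0\text{ and }x_0+L. \tag{9}
$$

Integrating (5) over $[x_0,x_0+L]$ as before proves part 1. If $q(x_0)$ is real, then $j$ also vanishes at both endpoints, and integrating (7) proves part 2.

For part 3, note that $Q'=(q'/q)Q$ when $q>0$. By (8), $\operatorname{Im}(v^*Q'v)=(q'/q)(j+\xi s)$, so (7) becomes

$$
\epsilon\Big(\frac jq\Big)'=\frac\xi q\Big(-2\eta|v|^2+\epsilon\frac{q'}q\,s\Big).
$$

The left side integrates to zero over $[x_0,x_0+L]$ under either (4) or the Dirichlet conditions. Since $\xi\ne0$ and $|s|\le|v|^2$,

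$$
2|\eta|\int\frac{|v|^2}q\le\epsilon\Big\|\frac{q'}q\Big\|_\infty\int\frac{|v|^2}q.\qquad\blacksquare
$$

## 4. Proof of Theorem C

The discriminant $\Delta=\frac12\operatorname{tr}M=\frac12(\mu+1/\mu)$ is entire, by holomorphic dependence of solutions of linear ODEs on a parameter. By (4), $\Sigma$ is the closed set $\Delta^{-1}([-1,1])$.

Since $Q^*=-Q$, every solution satisfies

$$
\epsilon(|v|^2)'=2\eta s,\qquad|s|\le|v|^2. \tag{10}
$$

For real $z$, the length $|v|$ is constant, so $\mathbb R\subset\Sigma$. For general $z$, (10) gives $|\Delta(z)|\le\|M(z)\|\le e^{L|\eta|/\epsilon}$.

Put $m=\|q\|_\infty$. By (2), the half-planes $\eta>m$ and $\eta<-m$ lie in $\mathbb C\setminus\Sigma$. They lie in different components because $\mathbb R\subset\Sigma$.

Suppose that $U$ is a third component. Then $U$ is open, lies in the strip $|\eta|\le m$, and has its boundary in $\Sigma$. So $\operatorname{Im}\Delta$ is bounded on $\overline U$ and vanishes on $\partial U$. For $t>0$, consider the harmonic functions

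$$
h_\pm=\pm\operatorname{Im}\Delta-t(\xi^2-\eta^2+m^2).
$$

On the strip, the expression in parentheses is at least $\xi^2$. Hence, for all large $R$, we have $h_\pm\le0$ on the boundary of the bounded open set $U\cap\{|\xi|<R\}$. By the maximum principle, $h_\pm\le0$ throughout $U$.

Letting $t\downarrow0$ gives $\operatorname{Im}\Delta=0$ on $U$, so $\Delta$ is constant. This is impossible, since both $\Sigma$ and its complement are nonempty. $\blacksquare$

## 5. Dirichlet eigenvalues of complex potentials

The proofs of Theorems A–C are complete. We now use the same identities to answer the question left open in [1].

**Theorem D.**

1. *Let $q'\in L^\infty$ and $b=\operatorname{Im}q(x_0)$. Every $z\in\Sigma_{\rm Dir}(x_0)$ satisfies*
$$
\xi^2|\eta|\le\tfrac\epsilon2\|q'\|_\infty\big(|\xi|+2|b|\big). \tag{11}
$$
*Consequently $\operatorname{dist}(z,\Sigma_\infty)\le\big(\tfrac32\epsilon\|q\|_\infty\|q'\|_\infty\big)^{1/3}$, uniformly in $x_0$.*

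2. *Let $\epsilon=1$. For every $C>0$ there are a $\pi$-periodic trigonometric polynomial $q$ and a point $z\in\Sigma_{\rm Dir}(0)$ with $|\xi\eta|>C\|q'\|_\infty$.*

**Proof of 1.** Let $v$ be a Dirichlet eigenfunction. All integrals and $L^2$ norms are over $[x_0,x_0+L]$. By (9), the function $j+b|v|^2$ vanishes at both endpoints. Integrating its derivative, using (7) and (10), gives

$$
2\eta\int\big(\xi|v|^2-bs\big)=\epsilon\int\operatorname{Im}(v^*Q'v). \tag{12}
$$

Normalize $\|v\|_2=1$ and put $K=\epsilon\|q'\|_\infty$. Then

$$
2|\xi\eta|\le K+2|b\eta|\int|s|. \tag{13}
$$

The function $u=v_1+v_2$ vanishes at both endpoints. Adding the two rows of (6) gives

$$
\epsilon^2u''=-(z^2+|q|^2)u+r,\qquad|r|\le\sqrt2\,K|v|.
$$

Multiply by $\bar u$, integrate, and take imaginary parts. By Cauchy–Schwarz, $2|\xi\eta|\,\|u\|_2\le\sqrt2\,K$. Also,

$$
|s|=\big||v_1|-|v_2|\big|\,\big(|v_1|+|v_2|\big)\le\sqrt2\,|u||v|.
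$$

Therefore $|\xi\eta|\int|s|\le\sqrt2\,|\xi\eta|\,\|u\|_2\le K$. Multiplying (13) by $|\xi|$ now gives (11).

Let $d=\min(|\xi|,|\eta|)$. By Theorem B(1), $\operatorname{dist}(z,\Sigma_\infty)\le d\le\|q\|_\infty$. If $d>0$, then (11) gives $d^2\le|\xi\eta|\le\frac K2(1+2|b|/d)$. Hence $d^3\le\frac K2(d+2|b|)\le\frac32K\|q\|_\infty$.

**Proof of 2.** Fix $a,b>0$ with $a^2+b^2=1$. For $t\ge0$, let

$$
q_t(x)=ib+t\cos2x .
$$

Let $v(x;z,t)$ be the solution with $v(0)=(1,-1)^T$. It is jointly continuous in $(x,z,t)$ and entire in $z$. The Dirichlet eigenvalues are the zeros of $f_t(z)=(v_1+v_2)(\pi;z,t)$.

At $(z,t)=(a,0)$, the matrix $A$ is constant and $A^2=-I$. Thus

$$
v_1=\cos x-i(a+b)\sin x,\qquad v_2=-\cos x+i(b-a)\sin x .
$$

In particular $f_0(a)=0$, and

$$
|v|^2=2,\qquad s=4ab\sin^2x,\qquad\operatorname{Im}(\bar v_1v_2)=-a\sin2x. \tag{14}
$$

By Theorem B(1), $f_0\not\equiv0$. Hurwitz's theorem therefore gives zeros $z_t=\xi_t+i\eta_t$ of $f_t$ with $z_t\to a$ as $t\downarrow0$. For $v=v(\cdot\,;z_t,t)$, identity (12) reads

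$$
2\eta_t\int_0^\pi\big(\xi_t|v|^2-bs\big)\,dx=-4t\int_0^\pi\sin2x\,\operatorname{Im}(\bar v_1v_2)\,dx .
$$

By continuity and (14), the integral on the left tends to $2\pi a-2\pi ab^2=2\pi a^3$. The integral on the right tends to $-\pi a/2$. Hence $\eta_t/t\to1/(2a^2)$. Since $\|q_t'\|_\infty=2t$,

$$
\frac{|\xi_t\eta_t|}{\|q_t'\|_\infty}\longrightarrow\frac1{4a}.
$$

Choose $a<1/(4C)$, and then choose $t$ small. $\blacksquare$

In this example, (11) bounds the limiting ratio by $\frac12+\frac ba$, while its true value is $\frac1{4a}$. Letting $a\downarrow0$ shows that the coefficient of $|b|$ in (11) is optimal up to a factor of at most $4$.

## References

[1] G. Biondini, J. Oregero and A. Tovbis, *On the spectrum of the periodic focusing Zakharov–Shabat operator*, J. Spectr. Theory **12** (2022), 939–992. arXiv:2010.04263.

[2] S. Fujiié and J. Wittsten, *Quantization conditions of eigenvalues for semiclassical Zakharov–Shabat systems on the circle*, Discrete Contin. Dyn. Syst. **38** (2018), 3851–3873.

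[3] M. Klaus and J. K. Shaw, *Purely imaginary eigenvalues of Zakharov–Shabat systems*, Phys. Rev. E **65** (2002), 036607.

[4] J. Oregero, *Spectral enclosure estimates for non-self-adjoint Dirac operators*, arXiv:2504.02236 (2025).

[5] B. Thaller, *The Dirac Equation*, Springer, 1992.
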